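\documentclass[seceq,preprint]{ptptex}

\newcommand{\eq}{Eq.\ }
\newcommand{\eqs}{Eqs.\ }
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Yb}{\overline{Y}}

\title{
Gauge Orbits of Universal Solutions in String Field Theory
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
We determine the gauge orbits of the identity-based solutions of
Takahashi and Tanimoto for all smooth non-negative universal functions
whose zeros have finite order. When the function vanishes somewhere on
the unit circle, we construct in closed form a gauge transformation to a
wedge-based tachyon vacuum, and we prove that it is unitary.
The number, positions and orders of the poles of the associated
quadratic differential on the circle are therefore gauge dependent.
As an application, we obtain an analytic D-brane solution on each of
these backgrounds and show that its energy equals the D-brane tension.
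}

\begin{document}

\maketitle

\section{Introduction}

According to Sen's conjecture,\cite{rf:Sen} cubic open string field
theory (SFT)\cite{rf:CSFT} has a vacuum in which the D-brane has
disappeared. Early evidence came from level truncation,\cite{rf:SZ} and
an analytic solution with the correct energy was later found by
Schnabl.\cite{rf:Schnabl} This solution and its
relatives\cite{rf:Okawa,rf:Erler,rf:ES} are built from wedge states by
means of the $KBc$ algebra. They admit a homotopy field, which implies
that they support no open strings.\cite{rf:EllS}

An older set of candidates for the same vacuum is provided by the
universal solutions of Takahashi and
Tanimoto.\cite{rf:TT,rf:KT,rf:order} These are based on the identity
string field and are labeled by a function $g(w)$. Their merit is that
the BRS charge around them is an integral of local operators, so that
string propagation has a direct geometrical description. Developing an
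observation of Drukker,\cite{rf:Drukker} Zeze\cite{rf:Zeze} described
this propagation by the quadratic differential $dw^2/(wg(w))^2$. For even
Laurent polynomials $g$, he showed that the rescaling of the ghosts which
removes the solution becomes singular exactly when $g$ has zeros on the
unit circle. Modulo regular rescalings, he was left with infinitely many
solutions, distinguished by these zeros. He conjectured that all of them
describe tachyon condensation and asked whether they are equivalent to one
another. (See also Ref.~\citen{rf:Tak}.)

Several partial answers have been obtained since then. In
Ref.~\citen{rf:manifold}, the BRS charge of the simplest solution was
obtained as a limit of reparameterizations of certain other ones, but
the inverse transformation could not be defined. Inatomi, Kishimoto and
Takahashi\cite{rf:IKT} found that an antighost placed at a zero of $g$ is
a homotopy operator. The strongest results are those of Kishimoto, Masuda
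and Takahashi\cite{rf:KMT} and of Ishibashi,\cite{rf:Ishibashi} who
obtained the expected energy and gauge invariant overlap indirectly.
(See also Refs.~\citen{rf:Mac} and \citen{rf:Zeze14}.) They add to the
universal solution a solution of the shifted theory, built from a deformed
$KBc$ algebra, and argue that the added term does not contribute to the
observables because it is BRS exact. In Ref.~\citen{rf:KMT} the sum is
related to a wedge-based solution by a path-ordered exponential.

Two problems remain after these works. First, the natural primitive of the
added term contains $b$ and $c$ at the same point, and it has to be
regularized or constructed level by level.\cite{rf:KMT,rf:Ishibashi} To
our knowledge, no invertible transformation is known that takes a
nontrivial universal solution itself to a $KBc$ solution. Second, the
theory around a tachyon vacuum should have a solution of positive energy
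that restores the D-brane. Such a solution was found
numerically\cite{rf:KTnum} and is anticipated in Ref.~\citen{rf:KMT}, but
we know of no analytic expression whose energy can be computed.

In this paper we solve both problems, for zeros of any number, position
and finite order, and without assuming that $g$ is even or polynomial. We
use the exact left gauge transformations of Ellwood\cite{rf:Ellwood} and
of Erler and Maccaferri.\cite{rf:EM12} Such a transformation exists
between any two solutions, so the whole question is whether it can be
inverted, as it can between certain $KBc$ vacua.\cite{rf:ES,rf:Jokel} Our
observation is that a single smeared $c$ ghost can be made conjugate both
to the homotopy field of Ref.~\citen{rf:IKT} and to the line integral $B$.
The product of these three fields generates a transformation whose inverse
is simply its conjugate. The form of this transformation, and of the
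resulting D-brane solution, is modeled on the intertwining fields of
Ref.~\citen{rf:EM14}.

In \S 2 we specify the class of solutions and the meaning of gauge
equivalence. In \S 3 we connect any two nontrivial universal solutions by
elementary transformations. In \S 4 we construct the transformation to the
tachyon vacuum and the D-brane solution, and we return to the worldsheet
geometry. The appendices contain the estimates that justify the products
of string fields used in the text.

\section{Universal solutions}
\label{sec:universal}

We omit the symbol for the star product, and we write $1$ for the identity
string field and $\Tr$ for Witten's integral. The action with kinetic
operator $Q$ is
\begin{equation}
 S[Q,\Psi]=\Tr\left(\frac12\Psi Q\Psi+\frac13\Psi^3\right).
\end{equation}
With the coupling constant and the volume set to one, $S$ is the energy of
a static solution, and the D-brane tension is $1/2\pi^2$.

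By a {\it universal function} we mean a smooth real function on the unit
circle $w=e^{i\theta}$ whose zeros have finite order and which satisfies
\begin{equation}
 g(-1/w)=g(w),\qquad g(\pm i)=1,\qquad g\geq0. \label{eq:gcond}
\end{equation}
It has finitely many zeros, each of even order, and $(\partial g)^2/g$ is
smooth. We call $g$, and the solution it labels, {\it regular} if there
is no zero on the circle and {\it singular} otherwise. This class is closed
under multiplication and contains all the even finite functions of
Ref.~\citen{rf:Zeze}.

The function $g$ is determined by its values for $|\theta|<\pi/2$. In the
sliver frame this half circle is a vertical line, which we parameterize as
$z=iy$ with $\tanh\pi y=\sin\theta$. On this line $\partial=-i\,d/dy$.
For a chiral field $\phi$, we denote by $\phi(z)$ the identity string
field with $\phi$ inserted at $z$, and we define
\begin{gather}
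 Q_L(f)=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,f(z)J_B(z),\qquad
 C_L(f)=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,f(z)c(z),\\
 B=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,b(z),\qquad
 K=Q_BB,\qquad c=c(0),\qquad \Omega^t=e^{-tK}.
\end{gather}
Here $J_B$ is the BRS current, and $\Omega^t$ is the wedge state of width
$t$. The graded commutator of such a line integral with a local insertion
is the residue of the corresponding operator product. Only finitely many
derivatives of $f$ enter it, so $f$ need not be analytic. In this way one
finds\cite{rf:TT,rf:Zeze14}
\begin{gather}
 Q_BQ_L(f)=0,\qquad \{C_L(f_1),C_L(f_2)\}=0,\nonumber\\
 \{Q_L(f_1),Q_L(f_2)\}=2Q_BC_L(\partial f_1\partial f_2),\qquad
 \{Q_L(f_1),C_L(f_2)\}=Q_BC_L(f_1f_2). \label{eq:halfalg}
\end{gather}
The universal solution is
\begin{equation}
 \Psi_g=Q_L(g-1)-C_L(G),\qquad G=\frac{(\partial g)^2}{g}.
 \label{eq:sol}
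\end{equation}
Indeed, \eq(\ref{eq:halfalg}) gives
$Q_B\Psi_g+\Psi_g^2=Q_BC_L((\partial g)^2-gG)=0$.

For two solutions $\Psi_1$ and $\Psi_2$ we use the operator\cite{rf:EM12}
\begin{equation}
 Q_{12}X=Q_BX+\Psi_1X-(-1)^{X}X\Psi_2,
\end{equation}
which satisfies
\begin{equation}
 Q_{12}^2=0,\qquad
 Q_{13}(XY)=(Q_{12}X)Y+(-1)^XX\,Q_{23}Y. \label{eq:leibniz}
\end{equation}
The BRS charge around $\Psi_1$ is $Q_1\equiv Q_{11}$, and that around
$\Psi_g$ is written $Q_g$. The reality conjugation $\ddagger$ is
antilinear, reverses the order of factors, and fixes $K$, $B$, $b(iy)$,
$c(iy)$ and $\Psi_g$. If both solutions are real and $X$ is Grassmann odd,
then
\begin{equation}
 (Q_{12}X)^\ddagger=Q_{21}X^\ddagger. \label{eq:conj}
\end{equation}

We will use one known gauge transformation.\cite{rf:TT,rf:KT,rf:Zeze} Let
$f$ be a regular universal function, and let $q_L(\log f)$ be the ghost
number current integrated against $\log f$ over the left half string.
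Then $U_f=\exp q_L(\log f)$ is unitary, and
\begin{equation}
 \Psi_{fg}=U_f(Q_B+\Psi_g)U_f^{-1}. \label{eq:rescale}
\end{equation}
The normal ordering constant of the associated field redefinition is
finite, because $\log f$ is smooth. This redefinition maps the action
around $\Psi_g$ to that around $\Psi_{fg}$ and preserves the gauge
invariant overlap.\cite{rf:KMT} In particular, every regular solution is
pure gauge.

For singular $g$, take $f=g^{-\rho}$, where $\rho(w)=\rho(-1/w)$ is a smooth
cutoff that equals $1$ near $w=\pm i$ and vanishes near the zeros of $g$.
Then $fg$ agrees with $g$ near every zero and equals $1$ near the midpoint.
From now on we suppose that this transformation has been made, so that
$g-1$ and $G$ have compact support in $y$. Its only purpose is to keep all
insertions other than $K$ and $B$ away from the midpoint.

The gauge parameters constructed below carry a local operator on their
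edge, and we must therefore say how they are multiplied. We work with
{\it wedge-based fields}, meaning superpositions of wedge states with
finitely many insertions. We require that traces of such fields, separated
by strips of nonzero width, be finite, smooth in these widths and of at
most polynomial growth. Appendices \ref{sec:products} and \ref{sec:ref}
establish this for the fields that we construct. A {\it test field} is a
wedge-based field with no insertion within a fixed nonzero distance of
either edge. Every Fock space state is a test field. We write
$X_\ep\to X$ if $\Tr(X_\ep\chi)\to\Tr(X\chi)$ for all test fields $\chi$.

We say that a pair $U,\Ub$ of wedge-based fields of ghost number zero is a
{\it gauge transformation} between $\Psi_1$ and $\Psi_2$ if
\begin{gather}
 Q_{12}U=0,\qquad Q_{21}\Ub=0, \label{eq:intertwine}\\
 \Ub\,\Omega^\ep U\to1,\qquad U\Omega^\ep\,\Ub\to1
 \qquad(\ep\to+0). \label{eq:inverse}
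\end{gather}
The first equation is the usual relation $\Psi_2=U^{-1}(Q_B+\Psi_1)U$
multiplied by $U$. Equation (\ref{eq:inverse}) states that $\Ub=U^{-1}$ when
the product is defined by inserting a thin strip, a regularization also
used in Refs.~\citen{rf:Mac} and \citen{rf:Ishibashi}. No subtraction or
rescaling is allowed in the limit. The transformation is {\it unitary} if
$\Ub=U^\ddagger$. Two solutions are {\it gauge equivalent} if they are joined
by a finite chain of such transformations and of those in
\eq(\ref{eq:rescale}).

\section{Equivalence of singular solutions}
\label{sec:singular}

Let $g$ be singular, and choose one of its zeros $z_0=iy_0$. Near this point,
\begin{equation}
 g(z)=a(z-z_0)^m+O\left((z-z_0)^{m+1}\right),
\end{equation}
where $m\geq2$ is even and $a$ is real and nonzero. We first write down the
homotopy field of Ref.~\citen{rf:IKT} for general $m$. The operator product
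\begin{equation}
 J_B(z)b(0)\sim\frac{3}{z^3}+\frac{J_{gh}(0)}{z^2}+\frac{T(0)}{z}
\end{equation}
gives
\begin{equation}
 Q_g\,b(z)=gT(z)+\partial g\,J_{gh}(z)+\frac32\partial^2g
 -\frac{(\partial g)^2}{g}.
\end{equation}
We differentiate this $m-2$ times and set $z=z_0$. The operator terms
disappear, since they involve at most $m-1$ derivatives of $g$. The
remaining terms give the number
\begin{equation}
 \kappa=a\,(m-2)!\left[\frac32m(m-1)-m^2\right]
 =\frac{a}{2}\,m(m-3)\,(m-2)!\,, \label{eq:kappa}
\end{equation}
which is nonzero because $m$ is even. Hence the string field
\begin{equation}
 A=\frac1\kappa\,\partial^{m-2}b(z_0) \label{eq:A}
\end{equation}
satisfies
\begin{equation}
 Q_gA=1,\qquad A^2=0,\qquad \{A,B\}=0,\qquad A^\ddagger=A.
 \label{eq:Aalg}
\end{equation}

Since $A$ is not smeared, it cannot be multiplied freely. For example,
$A\,Q_BA$ contains $b$ and $T$ at the same point. We use only the following
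two rules, which are proved in Appendix \ref{sec:products}. Here a
{\it smeared field} is any product of $K$, $B$, wedge states, and line
integrals of chiral fields with smooth compactly supported weights.
\begin{itemize}
 \item[(R1)] If $X$ and $X'$ are smeared fields, then $XX'$ and $XAX'$ are
 finite. They depend smoothly on the widths of all the wedge states they
 contain, down to zero width.
 \item[(R2)] If $X$ and $X'$ are smeared fields, then
 $XA\,\Omega^\ep AX'\to0$.
\end{itemize}
In (R2) it is essential that no other insertion stands between the two
factors of $A$.

Now suppose that two universal functions $g_1$ and $g_2$ vanish at the same
point $z_0$ to the same order, and let $\lambda>0$ be the limit of $g_2/g_1$
there. Nothing is assumed about their other zeros. Let $A$ be the field
(\ref{eq:A}) for $g_1$, and put $\Delta=\Psi_{g_2}-\Psi_{g_1}$. Equation
(\ref{eq:kappa}) gives $Q_{g_1}A=1$ and $Q_{g_2}A=\lambda$, so that
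\begin{equation}
 \{A,\Delta\}=\lambda-1.
\end{equation}
We define
\begin{eqnarray}
 U&=&\frac{Q_{12}A}{\sqrt\lambda}=\frac{1+A\Delta}{\sqrt\lambda}
 =\frac{\lambda-\Delta A}{\sqrt\lambda},\label{eq:U12}\\
 \Ub&=&\frac{Q_{21}A}{\sqrt\lambda}=\frac{1+\Delta A}{\sqrt\lambda}
 =\frac{\lambda-A\Delta}{\sqrt\lambda}.
\end{eqnarray}
Equation (\ref{eq:intertwine}) follows from nilpotency, and $\Ub=U^\ddagger$.
In each product we can choose the forms of $U$ and $\Ub$ that place the two
factors of $A$ next to each other. Rules (R1) and (R2) then give
\begin{eqnarray}
 \lambda\,\Ub\,\Omega^\ep U&=&(1+\Delta A)\Omega^\ep(1+A\Delta)
 \;\to\;1+\{A,\Delta\}=\lambda,\\
 \lambda\,U\Omega^\ep\,\Ub&=&(\lambda-\Delta A)\Omega^\ep(\lambda-A\Delta)
 \;\to\;\lambda^2-\lambda\{A,\Delta\}=\lambda.
\end{eqnarray}
Thus one common zero of the same order suffices for two solutions to be
related by a unitary gauge transformation.

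In particular, $\Psi_g$ is equivalent to $\Psi_{fg}$ whenever the
universal function $f$ is nonzero at one zero of $g$, even if $f$ is
singular. Given arbitrary singular functions $g_1$ and $g_2$, choose a
singular $g_3$ whose zeros avoid those of both. Every link in the chain
\begin{equation}
 g_1\;\longleftrightarrow\;g_1g_3\;\longleftrightarrow\;g_3
 \;\longleftrightarrow\;g_2g_3\;\longleftrightarrow\;g_2
\end{equation}
is then of the form (\ref{eq:U12}). We have therefore shown that
{\it any two singular universal solutions are gauge equivalent, through a
chain of unitary transformations.} This answers the question raised in
Ref.~\citen{rf:Zeze}.

As an example, consider the $l=1$ and $l=2$ solutions of
Ref.~\citen{rf:KT}, for which the inverse transformation was left open in
Ref.~\citen{rf:manifold}. Up to the modification near the midpoint, their
functions are $\sin^2\theta$ and $\cos^22\theta$. These have no common zero,
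and two links suffice. The first function is connected to
$\sin^2\theta\cos^22\theta$ through the zero $\theta=0$, with $A=b(0)/\pi^2$
and $\lambda=1$. The second is connected to the same product through the
zero $\theta=\pi/4$, with $\lambda=1/2$.

\section{Relation to the tachyon vacuum}

\subsection{Reference solution}

We next identify the gauge orbit found in \S\ref{sec:singular}. The fields
$K$, $B$ and $c$ obey\cite{rf:Okawa}
\begin{equation}
 \{B,c\}=1,\qquad B^2=c^2=[K,B]=0,\qquad Q_Bc=cKc.
\end{equation}
We represent the tachyon vacuum by a real solution of Okawa's
form,\cite{rf:Okawa,rf:Erler}
\begin{equation}
 \Psi_T=Fc\,\frac{B}{H}\,cF,\qquad F=\frac{\Omega^{1/2}}{1+K},\qquad
 H=\frac{1-F^2}{K}, \label{eq:PsiT}
\end{equation}
and we put $h=\sqrt H$. The factor $\Omega^{1/2}$ makes $\Psi_T$ a test field.
The factor $1/(1+K)$ ensures that every function of $K$ appearing below is
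a superposition of wedge states with exponentially decreasing weight,
multiplied by at most one power of $K$. No sliver term is therefore needed.
These facts are shown in Appendix \ref{sec:ref}. There we also check that
$\Psi_T$ has the same observables as the Erler--Schnabl solution $\Psi_{ES}$:
\begin{equation}
 S[Q_B,\Psi_T]=-\frac16\Tr\,\Psi_T^3=-\frac1{2\pi^2},\qquad
 \Tr_V\Psi_T=\Tr_V\Psi_{ES}. \label{eq:Tobs}
\end{equation}
Here $\Tr_V$ is the gauge invariant overlap,\cite{rf:overlap} that is, the
trace with an on-shell closed string vertex operator $V$ at the midpoint.

The $KBc$ relations give
\begin{equation}
 B\Psi_T=\frac FH\,BcF,\qquad \Psi_TB=FcB\,\frac FH,\qquad
 B\Psi_TB=\frac{F^2}{H}\,B. \label{eq:BPsi}
\end{equation}
It follows that $BH$ is a homotopy field for the BRS charge $Q_T$ around
$\Psi_T$:
\begin{equation}
 Q_T(BH)=KH+F\{c,B\}F=1. \label{eq:Thom}
\end{equation}

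\subsection{Gauge transformation}
\label{subsec:main}

Let $g$ be singular, with homotopy field (\ref{eq:A}). Choose a real smooth
function $u$ of compact support on the imaginary axis such that
\begin{equation}
 \int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,u(z)=1,\qquad
 \partial^{m-2}u(z_0)=\kappa.
\end{equation}
These are two independent real linear conditions, so such a function
exists. The smeared ghost $\gamma=C_L(u)$ is then conjugate to both $A$ and $B$:
\begin{equation}
 \{A,\gamma\}=\{B,\gamma\}=1,\qquad\gamma^2=0,\qquad
 \gamma^\ddagger=\gamma. \label{eq:gamma}
\end{equation}
We claim that a gauge transformation between $\Psi_g$ and $\Psi_T$ is
given by
\begin{equation}
 U=Q_{gT}(A\gamma Bh),\qquad \Ub=Q_{Tg}(hB\gamma A). \label{eq:U}
\end{equation}
Equation (\ref{eq:intertwine}) again follows from nilpotency, and
$\Ub=U^\ddagger$ by \eq(\ref{eq:conj}). Using \eqs(\ref{eq:leibniz}) and
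(\ref{eq:BPsi}), we can write $U$ explicitly as
\begin{equation}
 U=\left(\gamma-A\,Q_g\gamma+A\gamma\Psi_g\right)Bh
 +A\gamma\left(Kh+\frac Fh\,BcF\right), \label{eq:Uexplicit}
\end{equation}
where $Q_g\gamma=Q_BC_L(gu)$. Each term contains $A$ at most once. The
boundary ghost $c$ is separated from $A$ by a strip of width at least $1/2$,
so there is no collision even if $y_0=0$. Hence $U$ and $\Ub$ are finite by
(R1). Note that no function of the deformed generator $Q_gB$ appears.

It remains to prove \eq(\ref{eq:inverse}). For the first product, put
$Y=\gamma Bh$ and $\Yb=hB\gamma$. Since $Q_gA=1$, we have
\begin{equation}
 U=Y-A\,Q_{gT}Y,\qquad \Ub=\Yb+(Q_{Tg}\Yb)A.
\end{equation}
The only term of $\Ub\,\Omega^\ep U$ with two factors of $A$ contains
$A\Omega^\ep A$, and it tends to zero by (R2). The other three terms are
continuous at $\ep=0$ by (R1). Therefore
\begin{equation}
 \Ub\,\Omega^\ep U\;\to\;(Q_{Tg}\Yb)AY+\Yb Y-\Yb A\,Q_{gT}Y
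 =Q_T(\Yb AY).
\end{equation}
Equation (\ref{eq:gamma}) implies $\gamma A\gamma=\gamma$ and $B\gamma B=B$,
so that $\Yb AY=BH$. From \eq(\ref{eq:Thom}) we obtain
\begin{equation}
 \Ub\,\Omega^\ep U\to1. \label{eq:first}
\end{equation}

The opposite order needs a different argument, because $\Psi_g$ now stands
between the two factors of $A$, and individual terms need not have a limit.
We therefore combine the terms at finite $\ep$, where all of them are well
defined. From \eq(\ref{eq:leibniz}) and $Q_{Tg}\Ub=0$, we have
\begin{equation}
 U\Omega^\ep\,\Ub=Q_gW_\ep+R_\ep, \label{eq:split}
\end{equation}
where
\begin{equation}
 W_\ep=A\gamma Bh\,\Omega^\ep\,\Ub,\qquad
 R_\ep=A\gamma Bh\,[\Psi_T,\Omega^\ep]\,\Ub.
\end{equation}
To simplify these fields, we write
\begin{equation}
 \Ub=\left(Kh+\Psi_ThB+hB\Psi_g\right)\gamma A-hB\,Q_g(\gamma A).
\end{equation}
Multiplying by $hB$ and using $B^2=0$ and \eq(\ref{eq:BPsi}), we find
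\begin{equation}
 hB\,\Ub=(KH+F^2)B\gamma A=B\gamma A. \label{eq:BUbar}
\end{equation}
Equation (\ref{eq:BPsi}), together with the fact that $B$ anticommutes with
$[c,\Omega^\ep]$, also gives
\begin{equation}
 Bh\,[\Psi_T,\Omega^\ep]=-\frac Fh\,[c,\Omega^\ep]\,\frac Fh\,hB.
\end{equation}
Consequently,
\begin{eqnarray}
 R_\ep&=&-A\gamma\,\frac Fh\,[c,\Omega^\ep]\,\frac Fh\,B\gamma A,
 \label{eq:R}\\
 W_\ep&=&A\gamma\,\Omega^\ep B\gamma A
 =(1-\gamma A)\,\Omega^\ep B\,(1-A\gamma). \label{eq:W}
\end{eqnarray}

In \eq(\ref{eq:R}) each factor $F/h$ has width at least $1/2$. No two
pointlike insertions approach each other, and so $R_\ep\to0$. In the last
form of \eq(\ref{eq:W}) the two factors of $A$ are adjacent, once $B$ is
anticommuted past one of them. Thus (R1) and (R2) give
\begin{equation}
 W_\ep\;\to\;B+AB\gamma-\gamma AB=B+A\{B,\gamma\}-\{A,\gamma\}B=A.
\end{equation}
The same rules give $\Psi_gW_\ep\to\Psi_gA$ and $W_\ep\Psi_g\to A\Psi_g$,
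since here $\Psi_g$ stands outside the pair. We also have
$Q_BW_\ep\to Q_BA$, because $Q_B$ can be moved onto the test field.
Equation (\ref{eq:split}) now yields
\begin{equation}
 U\Omega^\ep\,\Ub\;\to\;Q_gA=1. \label{eq:second}
\end{equation}
This completes the proof that
{\it every singular universal solution is gauge equivalent to the tachyon
vacuum $\Psi_T$, through the unitary transformation (\ref{eq:Uexplicit}).}

\subsection{D-brane solution}

The transformation (\ref{eq:U}) also relates the fluctuations around the
two solutions. For test fields $\chi$ and $\chi'$,
\eqs(\ref{eq:intertwine}) and (\ref{eq:first}) give
\begin{equation}
 Q_g(U\chi\Ub)=U(Q_T\chi)\Ub,\qquad
 (U\chi\Ub)(U\chi'\Ub)=U\chi\chi'\Ub,\qquad
 \Tr(U\chi\Ub)=\Tr\,\chi. \label{eq:hom}
\end{equation}
Here every product, and the junction that closes the trace, is defined by
the limit $\ep\to+0$. Different junctions are separated by the strips in
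$\chi$ and $\chi'$, so the order of these limits is irrelevant. The last
relation holds for $\Tr_V$ as well, because the proof of
\eq(\ref{eq:first}) is unaffected by $V$. Hence
\begin{equation}
 S[Q_g,U\chi\Ub]=S[Q_T,\chi]. \label{eq:actions}
\end{equation}

In the theory around $\Psi_T$, the D-brane is described by $\chi=-\Psi_T$,
which is a test field. Its image is
\begin{equation}
 \Phi=-U\Psi_TU^\ddagger. \label{eq:Phi}
\end{equation}
This field is real and lies in the universal subspace. It has finite Fock
space coefficients and consists of wedge states of width at least one.
Since $Q_T\Psi_T=\Psi_T^2$, \eq(\ref{eq:hom}) gives
\begin{equation}
 Q_g\Phi=-U\Psi_T^2\,\Ub=-\Phi^2.
\end{equation}
This equation of motion holds when contracted with any test field, and also
when contracted with $\Phi$ itself.

The formal solution $-\Psi_g$ of the same equation has zero width, and its
action is indefinite. By contrast, the observables of $\Phi$ are
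correlation functions on cylinders of nonzero circumference. From
\eqs(\ref{eq:hom}) and (\ref{eq:Tobs}), they are
\begin{equation}
 S[Q_g,\Phi]=\left(\frac12-\frac13\right)\Tr\,\Psi_T^3=\frac1{2\pi^2},
 \qquad \Tr_V\Phi=-\Tr_V\Psi_{ES}. \label{eq:tension}
\end{equation}
Replacing $\chi$ by $\chi-\Psi_T$ in \eq(\ref{eq:actions}), we further obtain
\begin{equation}
 S[Q_g,\Phi+U\chi\Ub]=\frac1{2\pi^2}+S[Q_B,\chi].
\end{equation}
We conclude that {\it the theory around any singular universal solution has
a real analytic solution whose energy is the D-brane tension, and the
fluctuations $U\chi\Ub$ around it are governed by the original open string
action.}

Thus $\Psi_g$ lies below the D-brane by exactly one tension. This agrees
with the value obtained in Refs.~\citen{rf:KMT} and \citen{rf:Ishibashi}.
The present derivation uses neither a limit of regular universal
functions nor a trace of an identity-based field.

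\subsection{Gauge orbits and worldsheet geometry}

One may worry that \eq(\ref{eq:inverse}) is so weak a condition that it
also makes the tachyon vacuum pure gauge. Suppose that some pair $U,\Ub$
satisfied \eqs(\ref{eq:intertwine}) and (\ref{eq:inverse}) with $\Psi_1=0$
and $\Psi_2=\Psi_T$. Then \eqs(\ref{eq:BPsi}) and (\ref{eq:Thom}) would give
\begin{equation}
 Q_B\left(U\Omega^\ep BH\,\Ub\right)
 =U\Omega^\ep\,\Ub+UF\,[c,\Omega^\ep]\,BF\,\Ub\;\to\;1,
\end{equation}
where the last term tends to zero because of the strips in $F$. Contract
this with the $Q_B$-closed state $\chi=c_{-1}c_0c_1|0\rangle$. The
left-hand side vanishes for every $\ep>0$, whereas $\Tr\,\chi\neq0$. Hence
no such pair exists.

We can now state the classification geometrically. A zero of $g$ of order
$m$ is a pole of order $2m$ of the quadratic differential
$dw^2/(wg(w))^2$ of Ref.~\citen{rf:Zeze}. In the flat metric of this
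differential, the unit circle has length
\begin{equation}
 \ell(g)=\int_0^{2\pi}\frac{d\theta}{g(e^{i\theta})}.
\end{equation}
This expression is meaningful for every universal function, and it
diverges exactly when $g$ is singular. Combining \eq(\ref{eq:rescale}) with
\S\ref{subsec:main}, we find that {\it a universal solution is gauge
equivalent to the perturbative vacuum if $\ell(g)$ is finite, and to the
tachyon vacuum if $\ell(g)$ is infinite.} The way in which the poles divide
the string into segments\cite{rf:Zeze,rf:SSD} depends on the
representative of the orbit.

This result is consistent with Ref.~\citen{rf:KT}, where cohomology was
found at ghost numbers that depend on the number of zeros. The
representatives of that cohomology are not test fields, and the homotopy
relation cannot be applied to them in the usual way.\cite{rf:IKT} For the
simplest solution they are known to carry antighosts at the zeros
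themselves.\cite{rf:Ishibashi} Our transformations contain a pointlike
insertion at such a point, and we do not claim that they act on these
states.

\section{Conclusions}

We have classified the universal solutions labeled by smooth non-negative
functions with zeros of finite order. The infinitely many nontrivial
classes of Ref.~\citen{rf:Zeze}, which are distinct under regular ghost
rescalings, form a single gauge orbit, and this orbit contains the
wedge-based tachyon vacuum. This proves the conjecture made in that paper,
in the sense of gauge equivalence specified in \S\ref{sec:universal}. It
also extends the statement to functions with an odd part and to
nonpolynomial functions. The same transformation gives the analytic
D-brane solution (\ref{eq:Phi}) on each of these backgrounds.

Our results have some limitations. We have not assigned a value directly to
the identity-based expression $S[Q_B,\Psi_g]$; what we have computed is the
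energy difference (\ref{eq:tension}). Each link in our chains of gauge
transformations has a two-sided inverse, but we have not shown that the
parameters of different links generate an associative algebra, since their
insertions may collide. Finally, the homotopy field (\ref{eq:A}) is not
available at a zero of infinite order. If $g$ is allowed to change sign,
\eq(\ref{eq:kappa}) shows that it also fails at a zero of third order.
Solutions having only such zeros remain to be understood.

Since all singular universal functions describe one vacuum, the function
can be chosen to suit the calculation at hand. This freedom may help in the
study of closed string amplitudes with the local propagators of
Refs.~\citen{rf:Drukker} and \citen{rf:Zeze}. It would also be useful to
bring \eq(\ref{eq:Phi}) to the Siegel gauge and compare it with the
numerical solution of Ref.~\citen{rf:KTnum}.

\appendix

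\section{Products at Vanishing Width}
\label{sec:products}

Here we prove the rules (R1) and (R2). The argument is the standard one for
boundary values of holomorphic functions with power-like singularities.

A factor of $K$ is a derivative with respect to the width of a wedge state.
The field $B$ commutes with wedge states and anticommutes with $A$, and its
graded commutator with a chiral field is again a chiral field. It can
therefore be moved into the test field. It is thus enough to consider
\begin{equation}
 I=\Tr\left(X_1\Omega^{t_1}X_2\cdots\Omega^{t_{n-1}}X_n\,\chi\right),
 \label{eq:I}
\end{equation}
where $\chi$ is a test field and each $X_j$ is a chiral field integrated
against a smooth weight of compact support. One factor $X_k$ is
distinguished, and it may instead be $A$ or $A\Omega^\ep A$. We show that
$I$ extends smoothly to $t_j\geq0$ and $\ep\geq0$.

The trace is a correlation function on a cylinder. For the moment we treat
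$\ep$, the circumference $L$ and the positions of the insertions of $\chi$ as
parameters independent of the $t_j$, and we keep $X_k$ at a fixed position.
Before the integrations over the heights, the correlation function is
meromorphic in the positions of the chiral fields, with poles of finite
order at coincident points. There is no pole between the two antighosts in
$A\Omega^\ep A$. Any other two fields in the $X_j$ are separated by at least
one of the gaps $t_j$, and the insertions of $\chi$ stay a finite distance
away. Hence, locally uniformly in the parameters,
\begin{equation}
 |I(t)|\leq C\,\tau^{-N},\qquad \tau=\min_jt_j, \label{eq:bound}
\end{equation}
for bounded $t_j>0$ and some integer $N\geq0$.

A change of $t_j$ translates horizontally those factors that lie beyond the
$j$th gap, as seen from $X_k$. All of these are smeared. By holomorphy,
\begin{equation}
 \frac{\partial}{\partial x}\int dy\,f(y)\phi(x+iy)
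 =i\int dy\,f'(y)\phi(x+iy).
\end{equation}
Every derivative of $I$ with respect to the $t_j$ is therefore a sum of
expressions of the form (\ref{eq:I}) with different weights, and it obeys
\eq(\ref{eq:bound}) with the {\it same} $N$.

Let $J$ be any such derivative, and put $e=(1,\dots,1)$ and
$D=\sum_j\partial/\partial t_j$. For a fixed $\eta>0$ that is small compared
with the strips in $\chi$, Taylor's formula reads
\begin{equation}
 J(t)=\sum_{p=0}^{N}\frac{(-\eta)^p}{p!}\,D^pJ(t+\eta e)
 +\frac{(-1)^{N+1}}{N!}\int_0^\eta ds\,s^N D^{N+1}J(t+se).
\end{equation}
The integrand is bounded by a constant times $s^N(\tau+s)^{-N}\leq1$, so $J$
remains bounded as $\tau\to0$. The same argument applies after any number
of differentiations with respect to the parameters, with a larger $N$.
Thus all derivatives are bounded, and $I$ is smooth up to the boundary in
all its variables. In the actual trace, $L$ and the positions of the
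insertions of $\chi$ depend linearly on the widths, which preserves
smoothness. This proves (R1).

If $X_k=A\Omega^\ep A$ and all $t_j>0$, then $I$ vanishes at $\ep=0$, because
$\partial^{m-2}b(z)\,\partial^{m-2}b(z')$ is regular at $z=z'$ and odd under
the exchange of $z$ and $z'$. By continuity it also vanishes when some
$t_j=0$. This proves (R2).

The argument applies simultaneously to several groups of insertions
separated by strips of nonzero width. It is unchanged by a closed string
vertex operator at the midpoint, because the heights of the $X_j$ are
bounded. Finally, the dependence on the positions of the chiral fields is
through rational functions of $e^{2\pi iz/L}$ multiplied by powers of $L$.
The constants in the above estimates therefore grow at most as powers of
$L$. By dominated convergence, the limits commute with integrals over
widths against exponentially decreasing integrable weights.

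\section{Properties of the Reference Solution}
\label{sec:ref}

Here we verify the statements made about \eq(\ref{eq:PsiT}). Regard $K$ as a
complex variable, and for $0\leq s\leq1$ define
\begin{equation}
 P_s=\frac{1-s}{1+K}+\frac{s\,e^{-K}}{(1+K)^2},\qquad
 H_s=\frac{1-P_s}{K},\qquad r_s=(1+K)H_s.
\end{equation}
Then $P_1=F^2$ and $H_1=H$. For $\mathrm{Re}\,K\geq0$ and $K\neq0$ we have
$|P_s|<1$, while $r_s(0)=1+2s$. Hence $r_s$ has no zero in the closed right
half plane. It is holomorphic for $\mathrm{Re}\,K>-1$, and
$r_s=1+O(1/|K|)$ uniformly for $\mathrm{Re}\,K\geq-1/2$. By compactness,
there is a $\delta$ with $0<\delta<1/2$ such that no $r_s$ vanishes for
$\mathrm{Re}\,K\geq-\delta$.

For real $p$, the function $r_s^p-1$ is therefore holomorphic and
$O(1/|K|)$ in this half plane, where we take the branch of $r_s^p$ that is
positive on the real axis. By the Paley--Wiener theorem,
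\begin{equation}
 r_s^p=1+\int_0^\infty dt\,\mu_{s,p}(t)\,\Omega^t,\qquad
 e^{\delta t}\mu_{s,p}(t)\in L^2(0,\infty),
\end{equation}
with $\mu_{s,p}$ real. The factor $(1+K)^{-p}$ with $p>0$ has the weight
$t^{p-1}e^{-t}/\Gamma(p)$. The functions used in the text are
\begin{equation}
 H=\frac{r_1}{1+K},\qquad h=\frac{r_1^{1/2}}{\sqrt{1+K}},\qquad
 \frac Fh=\Omega^{1/2}\,\frac{r_1^{-1/2}}{\sqrt{1+K}},\qquad
 \frac1H=(1+K)\,r_1^{-1},
\end{equation}
and so they have the stated properties.

To obtain the observables, consider the smooth family of Okawa solutions
\begin{equation}
 \Psi_s=c\,\frac{B}{H_s}\,c\,P_s.
\end{equation}
As in \eq(\ref{eq:Thom}), the BRS charge $Q_s$ around $\Psi_s$ satisfies
$Q_s(BH_s)=1$. Differentiating the equation of motion gives
$Q_s\partial_s\Psi_s=0$, and hence
\begin{equation}
 \partial_s\Psi_s=Q_s\Lambda_s,\qquad
 \Lambda_s=BH_s\,\partial_s\Psi_s
 =Bc\,\partial_sP_s-\frac{\partial_sr_s}{r_s}\,Bc\,P_s.
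\end{equation}
The parameter $\Lambda_s$ is a continuous superposition of wedge states with
exponentially decreasing weight. The family is thus generated by ordinary
infinitesimal gauge transformations, and the action and the overlap are
independent of $s$.

At $s=0$ we have $\Psi_0=c(1+K)Bc\,(1+K)^{-1}=\Psi_{ES}$, whose energy is
$-1/2\pi^2$.\cite{rf:ES} At $s=1$ the traces agree with those of $\Psi_T$ by
cyclicity. This proves \eq(\ref{eq:Tobs}).

\end{document}
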